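# Two-loop scaling of Aharonov-Bohm couplings in spinor and scalar electrodynamics

Claude

*Autonomous unpublished manuscript*

PACS 03.65.Bz, 11.10.Hi, 12.20.Ds

**Abstract**

The charge-flux beta function, which governs the screening of a thin string of magnetic flux, is known to first order in $\alpha$. We obtain it in closed form to second order, and to all orders in the flux, for both spinor and scalar QED. For spinors the new term always screens, and it does not share the one-loop zero at the next higher integer flux. For scalars the zeros survive, but the slope at small flux departs from that of the charge-charge beta function.

---

The coupling between two charges in quantum electrodynamics (QED) grows at short distances until perturbation theory fails. Goldhaber, Li and Parwani [1] proposed to follow instead the Aharonov-Bohm coupling, between a charge and a line of flux. Working to one loop but to all orders in the flux, they found two properties. At small flux the two couplings run at the same rate. For spinors, the flux seen at shorter and shorter distances saturates at the next higher integer. From there they were led to a 'flux spaghetti' picture of the vacuum. Here we carry the calculation to two loops, where fluctuations of the photon field first enter, and find that neither property holds in general.

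Let us first recall what is known. Take a tube of radius $R$, and let $F(r)$ be the total flux through a concentric disk of radius $r$, in units of $2\pi/e$. By charge conjugation we may suppose $F=N+\delta$, with $N$ a nonnegative integer and $0<\delta<1$. We work at $R\ll r\ll 1/m$ and drop powers of $R/r$ and $mr$. Write the azimuthal vacuum current as $-eJ/r^3$. The one-loop currents for spinors [2] and scalars [3] then reduce to

$$J_{1{\rm f}}=\frac{g_{\rm f}}{3\pi^2},\quad g_{\rm f}=\delta(1-\delta^2);\qquad J_{1{\rm s}}=\frac{g_{\rm s}}{12\pi^2},\quad g_{\rm s}=\delta(1-\delta)(1-2\delta).\tag{1}$$

These currents have since been extended to other geometries and boundary conditions [4]. They also appear in the theory of monodromy defects [5,6], from which we borrow the map to $H^3\times S^1$ and the idea of obtaining the current from a free energy. The effect of a quartic scalar coupling on that free energy is given in [6]. The back-reaction of induced currents on a classical flux has been studied for metals in [7].

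Closest to our work is that of Zhong [8], who computes radiative effects in massless QED around a string with an *axial* twist. Since the two chiralities propagate independently, the spinor photon-exchange graph evaluated in (19) is common to both problems. We derive it independently but claim no priority for that ingredient. To our knowledge the two-loop running of the magnetic flux has not been obtained for either spin.

To state the results, define $\beta=-dF/d\ln r$, which is $F$ times the logarithmic rate used in [1]. Let $a=\alpha/\pi$, where $\alpha$ is the effective charge at momentum $2e^{-\gamma}/r$ and $\gamma$ is Euler's constant. In terms of the digamma function $\psi$, put

$$h_{\rm f}=-\gamma-\tfrac12[\psi(1+\delta)+\psi(1-\delta)]=\sum_{n\ge1}\frac{\delta^2}{n(n^2-\delta^2)},\qquad h_{\rm s}=h_{\rm f}+\frac1{2\delta}.\tag{2}$$

For one Dirac field we shall show that

$$\boxed{\;\beta_{\rm f}=\frac{2a}{3}g_{\rm f}+\frac{a^2}{2}(\delta+2\delta^3)-\frac{4a^2}{9}g_{\rm f}\Big[h_{\rm f}+g_{\rm f}h_{\rm f}'-\frac52\delta^2\Big]+O(a^3).\;}\tag{3}$$

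For one complex scalar with potential $\lambda|\phi|^4$, counting $\lambda$ as of order $a$,

$$\boxed{\;\beta_{\rm s}=\frac a6\,g_{\rm s}\Big\{1+\frac{3a}{4}+\frac{3\lambda}{4\pi^2}-\frac a6\big[h_{\rm s}+g_{\rm s}h_{\rm s}'-5\delta(1-\delta)\big]\Big\}+O(a^3).\;}\tag{4}$$

Both are statements of renormalized perturbation theory at fixed $\delta$.

We begin with Maxwell's equation. Absorbing $e$ into the potential, the mean field is ${\cal A}=F(r)\,d\theta$. With a dot for $d/d\ln r$,

$$2\dot\delta-\ddot\delta=-e^2J,\qquad J=J_1(\delta)+J_2(\delta)+K(\delta)\,\dot\delta+O(a^2).\tag{5}$$

We exclude the homogeneous solution $r^2$, which is a uniform applied field, so $\dot\delta=O(a)$. Two new quantities are needed. The first, $J_2$, is the two-loop current at constant $\delta$. The second, $K\dot\delta$, is the change in the one-loop current caused by the induced magnetic field.

Both are most easily computed after dividing the Euclidean metric by $r^2$. This turns the exterior of the string into $H^3\times S^1$, on which $J$ is the functional derivative of the matter effective action with respect to ${\cal A}_\theta$. For two points let $\sigma$ be their distance in $H^3$ and $\theta$ their angular separation. We use the abbreviations

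$$s=\sinh\sigma,\quad c=\cosh\sigma,\quad t=\tanh\frac\sigma2,\quad M=c-\cos\theta,\quad \rho^2=\sigma^2+\theta^2,\quad {\cal N}=\frac1{16\pi^2}.$$

The flat distance is given by $|x-x'|^2=2rr'M$. Components are taken in parallel-transported orthonormal frames, with $n$ along the geodesic in $H^3$ and $\perp$ either of the two directions normal to it.

Gauge away the constant potential, so that the fields are multivalued. With $u=\sigma-i\theta$ and $j=\frac12,\frac32,\dots$, define

$$P=\frac{e^{ku/2}}{\sinh(u/2)}=2\sum_j e^{-(j-k/2)u},\qquad Q=\frac{e^{-k\bar u/2}}{\sinh(\bar u/2)}=2\sum_j e^{-(j+k/2)\bar u}.\tag{6}$$

A scalar partial wave of angular momentum $\nu\in\mathbb Z-\delta$, regular at the string, has propagator $e^{i\nu\theta-|\nu|\sigma}/8\pi^2s$. Their sum is

$$G={\cal N}\,(P+Q)/s,\qquad k=2\delta-1 .\tag{7}$$

Subtracting the value at $\delta=0$ and letting the points coincide gives $\Phi\equiv\langle|\phi|^2\rangle={\cal N}(k^2-1)/2$.

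For a Weyl spinor the kinetic operator is $\tau\cdot\nabla+i\partial_\theta$, where $\tau$ are the Pauli matrices. Its inverse is $S=(A+B\tau_n)\Lambda$, where $\Lambda$ is the parallel transporter and

$$A=-\frac{\cal N}{s}\Big(\partial_\sigma-\frac t2\Big)(Q-P),\qquad B=-\frac{\cal N}{s}\Big(\partial_\sigma-\frac1{2t}\Big)(Q+P),\qquad k=2\delta .\tag{8}$$

To verify this, use $\tau\cdot\nabla\Lambda=t\,\tau_n\Lambda$ and $\tau\cdot\nabla(\tau_n\Lambda)=\Lambda/t$ [9]. The Dirac equation becomes

$$(\partial_\sigma+t)A+i\partial_\theta B=0,\qquad(\partial_\sigma+1/t)B+i\partial_\theta A=0 .$$

These follow from $\partial_\sigma(Q\mp P)+i\partial_\theta(Q\pm P)=0$. Since $Q-P$ is even in $\sigma$ and $Q+P$ is odd, the only singularity is at $\rho=0$, where $S\to(\sigma\tau_n-i\theta)/2\pi^2\rho^4$ as required. By (6), exactly one partial wave is singular at the string, behaving in flat space as $r^{-\delta}$. This is the boundary condition selected by a thin, purely magnetic tube [10].

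For $N>0$ there are in addition $N$ modes bound to the tube [11]. As $R\to0$ their contribution to the fermion determinant is independent of the exterior ${\cal A}_\theta$. Every graph in (5) has a single matter loop, so these modes do not enter at our order.

We turn to $J_2$. Let $\Pi_{\mu\nu}(x,x')$ be the second functional derivative of the one-loop action, and $D^F$ the Feynman propagator. The two-loop action is

$$\Gamma_2=\frac{e^2}{2}\iint\Pi\cdot D^F+2\lambda\int\Phi^2,\tag{9}$$

where terms in $\Phi$ are absent for spinors. We need its first variation under a smooth local change of ${\cal A}$ outside the string. We regulate by omitting the region $|x-x'|<\epsilon$. This alters only the photon line, and so respects Poincaré, chiral and background gauge invariance. The variation can be reduced to a two-dimensional integral in three steps.

First, we may change the omitted region to $2M<\epsilon^2$. The background dependence of $\Pi$ at short distance is an expansion in gauge-invariant operators even under charge conjugation. The only such operator of dimension two is $|\phi|^2$, which contributes

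$$\Pi_{\mu\nu}\simeq\Phi\,\frac{4\hat y_\mu\hat y_\nu-\delta_{\mu\nu}}{\pi^2y^4},\qquad y=x'-x .\tag{10}$$

This is traceless, so no mass counterterm is needed. Terms odd in $y$ cancel in the trace when we expand about the midpoint. The background dependence of $\Pi\cdot D^F$ is therefore $O(y^{-4})$, and its angular mean is a scalar operator of dimension four.

Changing the region adds the integral of $\ln r$ times this mean. By the equations of motion, the mean is a combination of the squared field strength and $\partial^2\Phi$. The former, like the charge counterterm, has no first variation where the field vanishes. The latter integrates to zero, because $\ln r$ is harmonic and the variation of $\Phi$ vanishes as a power at the string.

Secondly, we change the gauge of the photon line, adapting a device of Adler [12]. We have $D^F=-dd'|x-x'|^2/(8\pi^2|x-x'|^2)$. Define $D=-dd'M/(8\pi^2M)$, which is invariant under all isometries of $H^3\times S^1$ and has components

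$$(D_{nn},\,D_{\perp\perp},\,D_{\theta\theta})=\frac{(c,\;1,\;\cos\theta)}{8\pi^2M}.\tag{11}$$

From $|x-x'|^2=2rr'M$ one finds

$$D^F-D=-\frac1{8\pi^2}\big[d\ln r\otimes d'\ln M+d\ln M\otimes d'\ln r'+d\ln r\otimes d'\ln r'\big].$$

Since $\Pi$ is conserved, each term reduces to an integral over the surface $2M=\epsilon^2$. The first two vanish, because $\ln M$ is constant there and the total flux of $\Pi$ is zero. In the third only (10) survives as $\epsilon\to0$, giving

$$\int_{x'}\Pi_{\mu\nu}\,\partial'_\nu\ln r'=-\tfrac32\Phi\,\partial_\mu\ln r.$$

As $|\nabla\ln r|=1$ on $H^3$, replacing $D^F$ by $D$ must be compensated by a term $\frac32e^2{\cal N}\int\Phi$.

Thirdly, we use homogeneity. The variation at a point $z$ is an integral over the ends $x,x'$ of the photon line. After integration over $x'$ and the circle, the integrand depends only on the distance from $z$ to $x$ in $H^3$. We may therefore fix $x$ and integrate over $z$ instead, and integrating over $z$ is the same as differentiating with respect to $\delta$. The terms in $\Phi$ are treated in the same way. Hence

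$$J_2=\frac{dV}{d\delta},\qquad V=\frac{e^2}{2}\int_{\rho>\epsilon}4\pi s^2\,d\sigma\,d\theta\;\Pi\cdot D+\frac32e^2{\cal N}\Phi+2\lambda\Phi^2 .\tag{12}$$

These steps require convergence at large distance. The matter propagators fall as $e^{-\Delta\sigma}$, with $\Delta=1+\min(\delta,1-\delta)$ for scalars and $\Delta=\frac32-\delta$ for spinors, while the photon kernels stay bounded. For $\Delta>1$ the kernel $e^{-\Delta\sigma}$ is square integrable on $H^3$. It is also a bounded operator on $L^2$, by Schur's test with the weight $r$. The three-point integrals then converge absolutely at large distance, and the surface terms at infinity vanish. This covers all scalar cases, and spinors with $\delta<\frac12$.

For spinors the result extends to $\delta<1$ by analyticity, since the original flat-space graph converges throughout that range. A single vertex near the string gives at worst $\int r^{1-2\delta}dr$. If both ends of the photon line approach the string together, the subgraph acts as an operator on the string, bilinear in the singular mode of dimension $\frac32-\delta$. Chiral and two-dimensional Lorentz symmetry make the kinetic term the lowest such operator. Its dimension is $4-2\delta$, which gives the same convergent power.

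Now we evaluate (12) for spinors. Let a subscript $\pm$ mean $k\to\pm k$. Then $S(x',x)=-\Lambda^{-1}(A_-+B_-\tau_n)$, and the trace over both chiralities gives

$$\Pi_{nn}=-\Pi_{\theta\theta}=4(A_+A_-+B_+B_-)\equiv\frac{4{\cal N}^2X}{s^2},\qquad \Pi_{\perp\perp}=4(A_+A_--B_+B_-)\equiv\frac{4{\cal N}^2Y}{s^2}.$$

With $C=\coth(u/2)$, the products follow from

$$\partial_\sigma P_\pm=\tfrac12(\pm k-C)P_\pm,\qquad \partial_\sigma Q_\pm=\tfrac12(\mp k-\bar C)Q_\pm,\qquad P_\pm Q_\mp=\frac{2e^{\pm k\sigma}}M,$$

$$P_+P_-=C^2-1,\qquad Q_+Q_-=\bar C^2-1,\qquad C+\bar C=\frac{2s}M,\qquad C\bar C=\frac{2c}M-1 .$$

Writing $\doteq$ for equality up to terms independent of $k$, we obtain

$$X\doteq-2k^2\Big(\frac{s^2}{M^2}-\frac cM\Big)+2\sum_\pm e^{\pm k\sigma}\Big[\frac{c\mp ks}{s^2M}+\frac1{M^2}\Big],\tag{13}$$

$$Y\doteq-2\sum_\pm e^{\pm k\sigma}\Big[\Big(\frac{k^2}2\mp\frac{kc}s+\frac1{s^2}\Big)\frac1M+\frac{2c\mp ks}{M^2}\Big].\tag{14}$$

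By (11) and (12),

$$V_{\rm f}=2e^2{\cal N}^2\int_{\rho>\epsilon}\frac{d\sigma\,d\theta}{2\pi}\,W_{\rm f},\qquad W_{\rm f}=X+\frac{2Y}M .$$

Denote the average over $\theta$ by an overline. The averages of $M^{-1}$, $M^{-2}$ and $M^{-3}$ are $1/s$, $c/s^3$ and $(2c^2+1)/2s^5$. Both quantities we need then become total derivatives:

$$\overline X\doteq-4\,\partial_\sigma\frac{\cosh k\sigma}{s^2},\tag{15}$$

$$\overline{W_{\rm f}}\doteq4\,\partial_\sigma\Big[\Big(\frac1{s^2}+\frac2{s^4}\Big)\cosh k\sigma-\frac{kc}{s^3}\sinh k\sigma\Big].\tag{16}$$

After the $k=0$ term is subtracted, the region $\sigma>\epsilon$ contributes $\frac23k^2+\frac13k^4$, entirely from the lower limit.

There remains the strip $\sigma<\epsilon<\rho$, in which only terms singular at $\rho=0$ matter. Put $\sigma=\rho\sin\chi$ and $\theta=\rho\cos\chi$. Expansion of (13) and (14) gives

$$W_{\rm f}\doteq(k^4-4k^2)Z+O(1),\qquad Z=\frac{2\sigma^4}{3M^3}-\frac{\sigma^2}{M^2}\simeq\frac{2(\cos4\chi-\cos2\chi)}{3\rho^2}.\tag{17}$$

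The angular mean of $Z$ vanishes, so there is no logarithmic divergence. In the strip $\rho$ runs from $\epsilon$ to $\epsilon/\sin\chi$, and so

$$\int_{\rm strip}\frac{d\sigma\,d\theta}{2\pi}\,Z=-\frac1{3\pi}\int_0^\pi(\cos4\chi-\cos2\chi)\ln\sin\chi\;d\chi=-\frac1{12}.\tag{18}$$

The two regions add up to $k^2+k^4/4$. Thus

$$V_{\rm f}=\frac{a}{8\pi^2}(\delta^2+\delta^4),\qquad J_{2{\rm f}}=\frac a{4\pi^2}(\delta+2\delta^3).\tag{19}$$

This expression passes three independent checks. At small $\delta$ the ratio $J_2/J_1$ is $3\alpha/4\pi$, the Jost-Luttinger correction [13].

Next, an imaginary flux $\delta=i\mu$ is a chemical potential on $H^3$. At large $\mu$ the free energy $\int J\,d\delta$ becomes $-(\mu^4/12\pi^2)(1-3\alpha/2\pi)$, which contains the known exchange correction for a dense electron gas [14].

Finally, $b=12\pi^2\int J\,d\delta$ is the defect central charge, defined so that a unit spherical defect has free energy $-(b/3)\ln(1/\epsilon)$ [5]. Equation (19) gives $b\to1+3a$ as $\delta\to1$, where the singular modes become a two-dimensional Dirac field. For such a field on the sphere, at chord distance $l$, one has $\Pi_{nn}=-\Pi_{\perp\perp}=1/2\pi^2l^2$. The corresponding components of $D^F$ are $(1-l^2/2,\,1)/4\pi^2l^2$. Hence $\Pi\cdot D^F=-1/16\pi^4l^2$, and (9) equals $-a\ln(1/\epsilon)$, in agreement.

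The other ingredient in (5) is $K$. To the accuracy needed, $\delta(r')=\delta(r)+\dot\delta\ln(r'/r)$, so $K$ is the integral of $\Pi_{\theta\theta}\ln(r'/r)$. This expansion is legitimate because (15) falls exponentially for $\delta<1$. On a sphere of radius $\sigma$ in $H^3$, the ratio $r/r'$ is uniformly distributed between $e^{-\sigma}$ and $e^{\sigma}$. The mean of $\ln(r'/r)$ is therefore $-w$, where $w=\sigma\coth\sigma-1$, and

$$K=-8\pi^2\int_0^\infty d\sigma\,s^2\,\overline{\Pi_{\theta\theta}}\;w .\tag{20}$$

Only the zero-flux part $K^0$ needs renormalization, and it follows from ordinary linear response. With the charge normalized at momentum $\mu$, the spinor loop adds $-\ln(q/\mu)/6\pi^2$ to $1/e^2$. A weak flux proportional to $r^\nu$ has field $\nu r^{\nu-2}$. On this function, $\ln q$ acts in two dimensions as multiplication by $\ln(2/r)+\frac12[\psi(\nu/2)+\psi(1-\nu/2)]$. Applying $-r^3\partial_r$ to obtain the current, we find

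$$3\pi^2J=r^\nu\big\{1+\nu\,[\ln(\mu re^\gamma/2)-1]+O(\nu^2)\big\}.$$

Our choice $\mu=2e^{-\gamma}/r$ thus gives $K^0_{\rm f}=-1/3\pi^2$. The scalar value is one quarter of this.

For the remainder, insert (15) in (20). Integrate by parts using $2c/s^3=-(s^{-2})'$ and $6/s^4=(s^{-2})''-4/s^2$, keeping the terms at $\sigma=0$:

$$\begin{aligned}2\pi^2(K_{\rm f}-K_{\rm f}^0)&=\int_0^\infty(\cosh k\sigma-1)\Big(\frac c{s^3}-\frac\sigma{s^4}\Big)d\sigma\\&=-\frac{k^2}6+\frac16\int_0^\infty\frac{k(\sinh k\sigma-k\sigma)+(4-k^2)\,\sigma(\cosh k\sigma-1)}{s^2}\,d\sigma .\end{aligned}$$

Expanding $s^{-2}=4\sum n e^{-2n\sigma}$ shows that $\int_0^\infty(\sinh k\sigma-k\sigma)s^{-2}d\sigma=kh_{\rm f}$. The other integral is the $k$ derivative of this one. Hence

$$3\pi^2K_{\rm f}=h_{\rm f}+g_{\rm f}h_{\rm f}'-\delta^2-1 .\tag{21}$$

At lowest order $\dot\delta=-\frac23ag_{\rm f}$ and $\dot a=-\frac23a^2$, so $\ddot\delta=-\frac43a(1-\frac32\delta^2)\dot\delta$. Equation (5) becomes

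$$\dot\delta=-\frac{2a}3\Big\{g_{\rm f}+\frac{3a}4(\delta+2\delta^3)+\dot\delta\Big[h_{\rm f}+g_{\rm f}h_{\rm f}'-\frac52\delta^2\Big]\Big\}+O(a^3),$$

and one iteration gives (3).

We can now see what becomes of the one-loop picture. Let $\beta_2(\delta)$ be the coefficient of $a^2$ in (3). The $n=1$ term of (2) contributes exactly $3\delta^2/(1-\delta^2)$ to $h_{\rm f}+g_{\rm f}h_{\rm f}'$. The remaining terms contribute at most

$$\delta^2\sum_{n\ge2}\Big[\frac1{n(n^2-1)}+\frac{2n}{(n^2-1)^2}\Big]=\frac78\delta^2<\frac52\delta^2 .$$

It follows that

$$\beta_2(\delta)\ge\frac\delta2-\frac{\delta^3}3>0\quad(0<\delta<1),\qquad\lim_{\delta\to1}\beta_2=\frac32-\frac43=\frac16 .\tag{22}$$

The two-loop term therefore strengthens screening at every flux. It preserves the zero at the lower integer, which is approached at long distances. It does not vanish at the upper integer, where the one-loop flux saturates. For $n_f$ Dirac fields the first two terms of (3) are multiplied by $n_f$ and the third by $n_f^2$. The limit becomes $n_f(9-8n_f)/6$, which is nonzero for every positive integer $n_f$.

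The limit in (22) is a statement about the perturbative coefficient. By (15), the vacuum responds to the flux over a range of $\ln r$ of order $1/(1-\delta)$, so the expansion is not uniform as $\delta\to1$. We have shown that the one-loop zero does not persist order by order. We have not determined the flow in the narrow region near $\delta=1$ where the expansion fails.

Away from that region the flow can be integrated, which sums the leading and next-to-leading logarithms. Put $\delta=\sin\omega$, and use $\dot a=-\frac23a^2-\frac12a^3$ [13]. Then (3) reads

$$\frac{d\ln\tan\omega}{d\ln a}=1+a\Big[\frac94\tan^2\omega-\frac23(h_{\rm f}+g_{\rm f}h_{\rm f}')+\frac53\sin^2\omega\Big]+O(a^2).$$

To leading order $d(ap)/d\ln a=a(p+g_{\rm f}p')$ for any function $p(\delta)$. Therefore

$$\ln\frac{\tan\omega}{a}-a\Big[\frac34\tan^2\omega-\frac23h_{\rm f}+\frac53(1-\omega\cot\omega)\Big]={\rm const}+O(a^2).\tag{23}$$

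For scalar QED the same steps apply, now with $k=2\delta-1$. At separated points,

$$\Pi_{nn}=G_+\partial_\sigma^2G_-+G_-\partial_\sigma^2G_+-2\,\partial_\sigma G_+\,\partial_\sigma G_-,\qquad\Pi_{\perp\perp}=\frac{\partial_\sigma(G_+G_-)}s,$$

and $\Pi_{\theta\theta}$ is $\Pi_{nn}$ with $\partial_\sigma$ replaced by $\partial_\theta$. Define $U=s^2\Pi_{\theta\theta}/{\cal N}^2$ and $W_{\rm s}=8\pi^2s^2\,\Pi\cdot D/{\cal N}^2$. The identities preceding (13) give

$$U\doteq-4k^2\Big(\frac{s^2}{M^2}-\frac cM\Big)-2\sum_\pm e^{\pm k\sigma}\Big[\frac{k^2}M-\frac{c\pm2ks}{M^2}+\frac{2s^2}{M^3}\Big],$$

$$W_{\rm s}\doteq4k^2\Big(\frac{s^2}{M^2}-\frac cM\Big)+2\sum_\pm e^{\pm k\sigma}\Big[\frac{k^2}M-\frac{k^2c\pm2k(s-1/s)+2c/s^2}{M^2}-\frac{4\mp2ksc}{M^3}\Big].$$

Again the averages are total derivatives:

$$\overline U\doteq-4\,\partial_\sigma^2\frac{\cosh k\sigma}s,\qquad\overline{W_{\rm s}}\doteq4\,\partial_\sigma\Big[\frac{2c\cosh k\sigma}{s^4}-\frac{k\sinh k\sigma}{s^3}\Big].\tag{24}$$

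The region $\sigma>\epsilon$ contributes $\frac13k^4-\frac43k^2$ to the integral of $W_{\rm s}$. In the strip $W_{\rm s}\doteq(k^4+8k^2)Z+O(1)$, so by (18) the total is $\frac14k^4-2k^2$. Adding the surface and quartic terms of (12), we obtain

$$V_{\rm s}\doteq\frac{e^2{\cal N}^2}2\Big[\frac{k^4}4-2k^2+\frac32k^2\Big]+2\lambda\Phi^2\doteq\Big(\frac{e^2}2+2\lambda\Big)\Phi^2,$$

$$J_{2{\rm s}}=\Big(\frac{3a}4+\frac{3\lambda}{4\pi^2}\Big)J_{1{\rm s}} .\tag{25}$$

The current vanishes as $\delta\to0$. This was not imposed, and it checks the surface term.

To find $K_{\rm s}$, subtract from $\overline U$ its zero-flux value, which is the value at $k=-1$. The difference is $-4v''$, with $v=(\cosh k\sigma-e^{-\sigma})/s$. Gauss's integral for $\psi$ gives $\int_0^\infty v\,d\sigma=h_{\rm s}$. Now integrate (20) by parts, using $w''=2(\sigma c-s)/s^3$, $3c/s^4=-(s^{-3})'$ and $2/s^3=(1/s)''-1/s$:

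$$\begin{aligned}8\pi^2(K_{\rm s}-K^0_{\rm s})=\int_0^\infty vw''\,d\sigma&=\frac{k^2-1}3+\frac13\int_0^\infty\Big[2v+k(k^2-1)\frac{\sigma\sinh k\sigma}s\Big]d\sigma\\&=\frac13\big[k^2-1+2h_{\rm s}+k(k^2-1)\,\partial_kh_{\rm s}\big].\end{aligned}$$

Since $k(k^2-1)\partial_k=2g_{\rm s}\partial_\delta$, this is

$$12\pi^2K_{\rm s}=h_{\rm s}+g_{\rm s}h_{\rm s}'-2\delta(1-\delta)-1 .\tag{26}$$

At lowest order $\dot\delta=-ag_{\rm s}/6$ and $\dot a=-a^2/6$, so $\ddot\delta=-\frac a3[1-3\delta(1-\delta)]\dot\delta$. Inserting this with (25) and (26) in (5) gives (4).

Unlike the spinor function, the scalar one keeps its zeros at integers and half-integers. Their slopes are

$$\beta_{\rm s}'(0^+)=\frac a6\Big[1+\frac a2+\frac{3\lambda}{4\pi^2}\Big],\qquad\beta_{\rm s}'(\tfrac12)=-\frac a{12}\Big[1+\Big(\frac{23}{24}-\frac{\ln2}3\Big)a+\frac{3\lambda}{4\pi^2}\Big].\tag{27}$$

The charge-charge rate in this theory is $\frac a6(1+3a)$, with no term in $\lambda$ at this order [15]. The agreement noted in [1] thus fails at two loops for $a\ll\delta\ll1$. There is no conflict with linear response. The scalar $s$ wave adjusts to the flux only over a range $1/\delta$ of $\ln r$, so the limits of weak flux and thin tube do not commute.

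A heuristic argument, on which our derivation does not rely, reproduces the discrepancy. The logarithmic derivative $\xi$ of the $s$ wave acts as a coupling to $|\phi|^2$ on the string. It should obey $\dot\xi=\delta^2-\xi^2-\eta\xi$, where $\eta=\lambda/2\pi^2-3a/2$ is the anomalous dimension of $|\phi|^2$. Hence $\xi\simeq\delta-\eta/2-\dot\delta/2\delta$. To match (1), the linear response in $12\pi^2J$ must be supplemented by $-3\delta\xi$. This changes $3a$ into $3a+\frac32\eta=3a/4+3\lambda/4\pi^2$, as in (25). It also adds $\frac32\dot\delta$, which is the $\delta\to0$ limit of $12\pi^2(K_{\rm s}-K_{\rm s}^0)\dot\delta$ given by (26).

We have not treated spin one, for which a purely magnetic tube cannot be made thinner than the Compton wavelength [16]. Nor can a weak-coupling calculation decide whether QED has a flux spaghetti vacuum. It does test the perturbative motivation for that picture. Screening toward integer flux at long distances survives at two loops for both spins. The zero which halts the growth of spinor flux at short distances is absent from the two-loop coefficient, so an argument for saturation at strong coupling cannot rest on that zero alone.
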